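\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\rd}{\mathbb{R}^3}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\ith}{\int_0^{\pi/2}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\it #1.}}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defin}[theo]{Definition}

\begin{document}

\title[Convergence of the adjoint Monte Carlo method]
{Convergence of the adjoint Monte Carlo method for hard spheres and hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adjoint Monte Carlo methods estimate derivatives of a solution to the spatially homogeneous
Boltzmann equation by differentiating one run of a particle simulation. We prove that such
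estimates converge to the derivative of the solution with respect to its initial condition.
For $N$ particles, the mean statistical error is at most of order $N^{-1/2+\e}$ on bounded time
intervals, which is nearly optimal. The result covers the rule of Caflisch, Silantyev and Yang
for constant collision kernels. It also covers hard spheres and inverse power law hard
potentials, for which we give a rule that needs no likelihood ratio. The constants do not depend
on the angular cutoff.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Boltzmann equation}
Consider two velocities $v\neq w$ in $\rd$ and put $u=v-w$ and $n=u/|u|$. A collision is described
by an angle $\theta\in(0,\pi/2)$ and a unit vector $e$ orthogonal to $n$. It produces the velocities
\begin{equation}\label{coll}
v'=\frac{v+w}2+\frac{u'}2,\quad w'=\frac{v+w}2-\frac{u'}2,\quad\hbox{where}\quad
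u'=|u|\sigma,\quad \sigma=n\cos\theta+e\sin\theta .
\end{equation}
We denote by $\la\cdot\ra$ the average over $e$ and set
$$
\Delta_\theta\phi(v,w)=\la\phi(v')+\phi(w')\ra-\phi(v)-\phi(w),\qquad \Delta_\theta\phi(v,v)=0 .
$$
We write $f(\phi)=\int\phi\,df$. The velocity distribution $f_t$ of a homogeneous dilute gas obeys
\begin{equation}\label{be}
\frac d{dt}f_t(\phi)=\frac12\iint|v-w|^\gamma\ith\Delta_\theta\phi(v,w)\,\beta(\theta)d\theta\,
f_t(dv)f_t(dw).
\end{equation}
A {\it weak solution} is a family of probability measures that conserves momentum and energy and
satisfies \eqref{be}, integrated in time, for all $\phi\in C_c^\infty(\rd)$.

Hard spheres correspond to $\gamma=1$ and $\beta=\sin\theta$. The same $\beta$ with $\gamma\in[0,1]$
gives the variable hard sphere model of simulation codes, and the constant kernel when $\gamma=0$.
A repulsive force $r^{-s}$ with $s>5$, called a hard potential, gives $\gamma=(s-5)/(s-1)$ and
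$\beta(\theta)$ of order $\theta^{-1-\nu}$, where $\nu=2/(s-1)<1/2$.

\subsection{Aims}
In problems of control or calibration, the initial condition depends on a parameter $h$, and one
needs the derivative of $h\mapsto f^h_t(\phi)$. The equation is usually solved by direct simulation
Monte Carlo \cite{Bird}. Caflisch, Silantyev and Yang \cite{CSY} proposed to differentiate the
simulation itself, collision after collision. A single backward sweep through the collisions then
yields the derivatives with respect to any number of parameters. This is the adjoint Monte Carlo method.

To our knowledge, its convergence has not been proved, even for the constant kernel. It does not follow
from the propagation of chaos, since one has to exchange a derivative with the limit $N\to\infty$
and to control the fluctuations of that derivative. When $\gamma>0$ there is a second difficulty.
Perturbing a velocity changes the collision rate, and this effect is invisible when one
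differentiates \eqref{coll} with $\theta$ fixed. We solve both problems below.

\subsection{Assumptions}
We fix $T>0$ and $\gamma\in[0,1]$. We suppose that, for some $c_0,c_1>0$ and all
$\theta\in(0,\pi/2)$, either
\begin{equation}\label{h1}
c_0\theta\le\beta(\theta)\le c_1,
\end{equation}
or, for some $\nu\in(0,1/2)$,
\begin{equation}\label{h2}
c_0\theta^{-1-\nu}\le\beta(\theta)\le c_1\theta^{-1-\nu}.
\end{equation}
This includes all the kernels mentioned above. For $|h|\le1$, the initial condition $f^h_0$ is the law of
a random vector $V^h$. We write $V=V^0$ and assume that there is a random vector $X$ with
\begin{equation}\label{h3}
\E|X|^4<\infty\quad\hbox{and}\quad\E|V^h-V-hX|^2\le C|h|^3 .
\end{equation}
No density is required. Finally, $(f^h_t)_{t\in[0,T]}$ is a weak solution starting from $f_0^h$,
we write $f_t=f^0_t$, and we assume that
\begin{equation}\label{h4}
\exists\,q>\gamma,\qquad\sup_{|h|\le1}\ \sup_{t\le T}\int e^{|v|^q}f^h_t(dv)<\infty .
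\end{equation}
Exponential moments are known to propagate, so that \eqref{h4} holds if
$\sup_h\E\exp(|V^h|^{q_0})<\infty$ for some $q_0\in(\gamma,2)$. For $\gamma>0$, see \cite{ACGM} under
\eqref{h1} and \cite{F} under \eqref{h2}. For $\gamma=0$, see \cite{PT}. Our proofs use only \eqref{h4} itself.

\subsection{The particle system}
A simulation needs a bounded collision rate. Under \eqref{h2}, we choose a cutoff angle $\eta\in(0,1]$
and put $b(\theta)=\beta(\theta\vee\eta)$. Under \eqref{h1}, we put $b=\beta$ and, by convention, $\eta=\nu=0$.

We also cap very large relative speeds. Fix a smooth non-decreasing function $\chi$ with $\chi(r)=r$ on $[0,1]$,
$\chi(r)\le r$ everywhere and $\chi$ constant on $[2,\infty)$. Fix $a>1/q$ such that $a\gamma<1$.
For $N\ge3$, let
$$
M=(\log N)^a,\qquad\Phi(r)=\big(M\chi(r/M)\big)^\gamma,\qquad\Lambda=M^\gamma .
$$
Thus $\Phi(r)\le r^\gamma$, with equality for $r\le M$. With $C$ independent of $N$ and $\eta$, we have
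\begin{equation}\label{symb}
|r^j\Phi^{(j)}(r)|\le C\Lambda\quad(0\le j\le3),\qquad
0\le\frac{r\Phi'(r)}{\Phi(r)}\le C,\qquad\ith\theta^{1/2}b(\theta)d\theta\le C .
\end{equation}

Particle $i\in\{1,\dots,N\}$ carries a velocity $V^i_t$ and a tangent vector $X^i_t\in\rd$. At time $0$,
the pairs $(V^i_0,X^i_0)$ are independent copies of $(V,X)$. Two particles $i<j$ in the states $(v,x)$ and $(w,y)$,
with $v\ne w$, collide at rate $N^{-1}\Phi(|u|)b(\theta)d\theta$, with $e$ uniformly distributed.
Their states then become $(v',x')$ and $(w',y')$, where $v',w'$ are given by \eqref{coll} and
\begin{equation}\label{tang}
x'=\frac{x+y}2+\frac{A(x-y)}2,\qquad y'=\frac{x+y}2-\frac{A(x-y)}2 .
\end{equation}
Here $A=A(u,\theta,e)$ is a measurable $3\times3$ matrix, which we call the {\it rule}.
The velocities alone form Kac's system \cite{Kac} for the kernel $\Phi b$. We set
$$
\mu_t(\phi)=\frac1N\sum_{i=1}^N\phi(V^i_t),\qquad
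\dot\mu_t(\phi)=\frac1N\sum_{i=1}^NX^i_t\cdot\nabla\phi(V^i_t).
$$

\subsection{Admissible rules}
We ask the rule to differentiate a collision correctly on average.

\begin{defin}\label{adm}
The rule $A$ is admissible if the following holds.

(i) For every even $\psi\in C^1(\rd)$, every $u\ne0$ and every $\xi\in\rd$,
\begin{multline}\label{cons}
\xi\cdot\nabla_u\Big[\Phi(|u|)\ith\la\psi(u')-\psi(u)\ra\,b(\theta)d\theta\Big]\\
=\Phi(|u|)\ith\la\nabla\psi(u')\cdot A\xi-\nabla\psi(u)\cdot\xi\ra\,b(\theta)d\theta .
\end{multline}

(ii) For every $p\in[1,2)$, the integral $\ith\la|A-I|^p\ra b(\theta)d\theta$ is bounded uniformly in $u$, $N$ and $\eta$.
\end{defin}

\begin{prop}\label{rules}
(i) If $\gamma=0$ and $\beta=\sin\theta$, the rule $A\xi=(\xi\cdot n)\sigma$ is admissible.

(ii) Assume \eqref{h1} or \eqref{h2}. Put $\tau=-n\sin\theta+e\cos\theta$, $m=n\times e$ and
$H(\theta)=\int_\theta^{\pi/2}b$. The following rule is admissible:
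\begin{equation}\label{rule}
A\xi=(\xi\cdot n)\Big(\sigma+\frac{|u|\Phi'(|u|)}{\Phi(|u|)}\,\frac{H(\theta)}{b(\theta)}\,\tau\Big)
+(\xi\cdot e)\,\tau+(\xi\cdot m)\,m\cos\theta .
\end{equation}
\end{prop}

The first rule is the one of \cite{CSY}. There, $\sigma$ is drawn on the whole sphere, which only
amounts to exchanging two labels with probability $1/2$.

\subsection{Sobolev norms}
For $k\in\{2,3\}$, let $\cH_k$ be the space of functions $\phi\in H^k_{loc}(\rd)$ with
$\nabla^{k-1}\phi\in L^6$ and $\nabla^k\phi\in L^2$, modulo constants. Its elements are of class $C^{k-2}$.
It is a Hilbert space for the norm
$$
\|\phi\|_2^2=\|\nabla^2\phi\|_{L^2}^2,\qquad\hbox{respectively}\qquad
\|\phi\|_3^2=\|\nabla^3\phi\|_{L^2}^2+|\nabla\phi(0)|^2 .
$$
We write $(\cdot,\cdot)_k$ for the scalar product and $\|\cdot\|_{-k}$ for the norm of the dual $\cH_k^*$.

\subsection{Main result}

\begin{theo}\label{main}
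Assume \eqref{h1} or \eqref{h2}, as well as \eqref{h3} and \eqref{h4}. Let $A$ be an admissible rule.

(i) For each $t\in[0,T]$, the limit $\dot f_t=\lim_{h\to0}(f^h_t-f_t)/h$ exists in $\cH_3^*$.
For every $\e>0$, there is $C_\e$, independent of $N$ and $\eta$, such that
$$
\sup_{t\le T}\E\|\dot\mu_t-\dot f_t\|_{-3}\le C_\e N^\e\big(N^{-1/2}+\eta^{1/2-\nu}\big).
$$

(ii) Let $\phi\in C^3(\rd)$ grow at most polynomially, together with its derivatives up to order $3$.
Then $h\mapsto f^h_t(\phi)$ is differentiable at $0$ and, for every $\e>0$,
$$
\sup_{t\le T}\E\Big|\dot\mu_t(\phi)-\frac d{dh}\Big|_{h=0}f^h_t(\phi)\Big|
\le C_{\e,\phi}N^\e\big(N^{-1/2}+\eta^{1/2-\nu}\big).
$$
\end{theo}

Under \eqref{h1}, and thus for hard spheres, the term in $\eta$ is absent. Point (ii) applies to all
velocity moments, for instance to the pressure tensor and the energy flux.

\begin{rem}
The adjoint algorithm computes the same random variable $\dot\mu_t(\phi)$. Simulate the velocities
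and record the collisions. Start from $Y^i_t=\nabla\phi(V^i_t)$ and go through the collisions in reverse
order, applying \eqref{tang} to the vectors $Y^i$ with $A$ replaced by its transpose.
Then $\sum_iX^i_s\cdot Y^i_s$ does not depend on $s$, whence
$\dot\mu_t(\phi)=N^{-1}\sum_iX^i_0\cdot Y^i_0$. The $Y^i_0$ do not involve the tangent vectors,
so they serve for all parameters at once.
\end{rem}

\subsection{Comments}
The central limit theorem at $t=0$ shows that the exponent $1/2$ of $N$ cannot be improved.
The exponent of $\eta$ is probably not sharp, and the constants grow with $T$.
We work in continuous time and do not study the error due to a time step.
True Maxwell molecules, for which $\nu=1/2$, lie just outside \eqref{h2}.

We estimate the mean error rather than the mean square error. The reason is that, for hard spheres,
the tangent vector produced by one collision has infinite variance, whatever the rule.

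\begin{prop}\label{infvar}
Let $\gamma>0$ and $\beta=\sin\theta$. Any rule satisfying \eqref{cons} has
$\ith\la|An|^2\ra\sin\theta\,d\theta=\infty$ for $0<|u|<M$.
\end{prop}

The proof of Theorem \ref{main} does not study the joint law of velocities and tangent vectors.
By \eqref{cons}, the drift of $\dot\mu_t$ is exactly the Boltzmann operator linearized at $\mu_t$.
We bound this operator for one collision partner at a time. Seen from the partner, a collision is made of
dilations and of averages over circles, and the latter are diagonal in spherical harmonics. This gives bounds
that need no regularity of $\mu_t$ and that involve only $\int\theta^{1/2}b$, rather than the total rate $\int b$.
We then compare $\dot\mu_t$ with a difference quotient of true solutions. The existence of $\dot f_t$
comes out of the same estimate.

\subsection{Known results}
The closest works are \cite{CSY}, for the constant kernel, and Yang, Silantyev and Caflisch \cite{YSC}.
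The latter treats velocity-dependent kernels by adding a likelihood ratio term for the rejection step.
Both derive the algorithms and test them numerically. For Smoluchowski's coagulation equation,
Bailleul, Man and Kraft \cite{BMK} proved the convergence of a different sensitivity estimator, based on signed particles.
The differentiability of the Boltzmann flow in its initial condition was studied by Kolokoltsov \cite{Kol} for
cutoff kernels, and by Mischler and Mouhot \cite{MM} for hard spheres and Maxwell molecules.

The convergence of $\mu_t$ itself has a long history. We refer to \cite{Kac,Szn,Wag} for qualitative results and
to \cite{MM,Nor,FMi,CF,Hey} for rates. These results do not concern $\dot\mu_t$.

Several of our tools come from earlier work. Formula \eqref{rule} is the linearization of a known coupling of two collisions.
In that coupling, the vectors $e$ are matched following Tanaka \cite{Tan}, in the precise form given by
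Fournier and Mischler \cite{FMi}. The angles are matched by keeping $\Phi(|u|)H(\theta)$ fixed, as in
Fournier and Gu\'erin \cite{FG}. The use of exponential moments to absorb a large Gr\"onwall constant is found
in \cite{FMo,BCC,FMi}. The description of a collision by dilations and circular averages underlies
Bobylev's theory of Maxwell molecules \cite{Bob}. Negative Sobolev norms were applied to the fluctuations of
collisional systems by M\'el\'eard \cite{Mel}, among others.

\subsection{Plan of the paper}
Section \ref{prel} proves Propositions \ref{rules} and \ref{infvar} and collects some facts about the spaces $\cH_k$.
Section \ref{comp} contains the estimates on the collision operator. In Section \ref{quot}, we compare the
particle system with difference quotients. Section \ref{final} concludes the proof.

\section{Preliminaries}\label{prel}

From now on, constants may depend on $T$, $a$, $\chi$ and on the bounds in \eqref{h1}--\eqref{h4} and in
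Definition \ref{adm}. They never depend on $N$, $\eta$, $h$ or $t$. We put
$$
K_\phi(v,w)=\Phi(|v-w|)\ith\Delta_\theta\phi(v,w)\,b(\theta)d\theta .
$$
This function is symmetric in $(v,w)$ and vanishes if $\phi$ is affine. If $\phi$ is $C^1$, then $K_\phi$ is $C^1$ off
the diagonal, as one sees by choosing locally a smooth basis of $n^\perp$. We denote its partial gradients by
$\nabla_1K_\phi$ and $\nabla_2K_\phi$.

\subsection{Differentiating a collision}

\begin{proof}[Proof of Proposition \ref{rules}]
(i) Here $\Phi=1$. Since $\psi$ is even, $\ith\la\psi(u')\ra\sin\theta\,d\theta$ is the mean of $\psi$ on the sphere of
radius $|u|$. Its derivative in the direction $\xi$ is the mean of $(\xi\cdot n)\,\sigma\cdot\nabla\psi(|u|\sigma)$,
which is even in $\sigma$. This gives \eqref{cons}, and $A$ is bounded.

(ii) By linearity, it suffices to check \eqref{cons} for $\xi\perp n$ and for $\xi=n$.

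Let $\xi\perp n$, and let $(R_s)$ be the group of rotations with angular velocity $n\times\xi/|u|$. At $s=0$, we have
$\frac d{ds}R_su=\xi$. Replacing $u$ by $R_su$ preserves $|u|$ and changes $\la\psi(u')\ra$ into $\la\psi(R_su')\ra$.
So \eqref{cons} follows from
$$
\frac d{ds}\Big|_{s=0}R_su'=(n\times\xi)\times\sigma=\xi\cos\theta-(\xi\cdot e)\,n\sin\theta=A\xi .
$$

Let now $\xi=n$, and put $G(\theta)=\la\psi(u')-\psi(u)\ra$. The left-hand side of \eqref{cons} is
$$
\Phi(|u|)\ith\la\nabla\psi(u')\cdot\sigma-\nabla\psi(u)\cdot n\ra\,b\,d\theta+\Phi'(|u|)\ith G\,b\,d\theta .
$$
Since $G(0)=0$, Fubini's theorem gives $\int Gb=\int G'H$. Moreover $G'(\theta)=|u|\la\nabla\psi(u')\cdot\tau\ra$.
This proves \eqref{cons}.

Finally, $|A-I|\le C(\theta+H/b)$ by \eqref{symb}. Under \eqref{h1}, we have $(H/b)^pb\le C\theta^{1-p}$, which is integrable
for $p<2$. Under \eqref{h2}, we have $H/b\le C(\theta\vee\eta)$, so that
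$(H/b)^pb\le C(\theta\vee\eta)^{p-1-\nu}\le C\theta^{-\nu}$.
\end{proof}

Apply \eqref{cons} to $\psi(u)=\phi(z+u/2)+\phi(z-u/2)$, where $z=(v+w)/2$, with $\xi=x-y$.
Add the derivative with respect to $z$ in the direction $(x+y)/2$. For any admissible rule, any $\phi\in C^1$ and $v\ne w$, we find
\begin{multline}\label{dK}
x\cdot\nabla_1K_\phi(v,w)+y\cdot\nabla_2K_\phi(v,w)\\
=\Phi(|u|)\ith\big\la x'\cdot\nabla\phi(v')+y'\cdot\nabla\phi(w')-x\cdot\nabla\phi(v)-y\cdot\nabla\phi(w)\big\ra\,b\,d\theta .
\end{multline}

\begin{proof}[Proof of Proposition \ref{infvar}]
Let $G:[0,\pi/2]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $\pi/2$. Choose an even function $\psi\in C^1$ such that,
near the sphere of radius $|u|$, $\psi(z)$ is the value of $G$ at the angle between $z$ and the line $\mathbb{R}n$.
Then \eqref{cons} with $\xi=n$ and the Cauchy--Schwarz inequality give
$$
\gamma\ith G\sin\theta\,d\theta\le\Big(\ith|G'|^2\sin\theta\,d\theta\Big)^{1/2}
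\Big(\ith\la|An|^2\ra\sin\theta\,d\theta\Big)^{1/2}.
$$
Let $G$ go from $0$ to $1$ on $[\delta^2,\delta]$, with $|G'|\le2/(\theta|\log\delta|)$. As $\delta\to0$, the left-hand side
tends to $\gamma$ and the first factor on the right tends to $0$.
\end{proof}

\subsection{The spaces $\cH_k$}
By the inequalities of Sobolev and Morrey,
\begin{equation}\label{mor}
|\phi(v)-\phi(w)|\le C\|\phi\|_2|v-w|^{1/2},\qquad
|\nabla\phi(v)-\nabla\phi(w)|\le C\|\phi\|_3|v-w|^{1/2}.
\end{equation}
Hence $\dot\mu_t\in\cH_3^*$, and the difference of two probability measures with finite energy belongs to $\cH_2^*$ and to $\cH_3^*$.
In \eqref{coll}, the vector $d=v'-v=w-w'$ satisfies $|d|=|u|\sin(\theta/2)$ and $\la d\ra=-u\sin^2(\theta/2)$. Therefore
\begin{equation}\label{del}
|\Delta_\theta\phi(v,w)|\le C\|\phi\|_k\,(\theta|u|)^{k-3/2},\qquad k=2,3 .
\end{equation}
For $k=2$ this is immediate. For $k=3$, it follows from \eqref{mor} and the expansion
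$\Delta_\theta\phi=(\nabla\phi(v)-\nabla\phi(w))\cdot\la d\ra+O(\|\phi\|_3|d|^{3/2})$.

Let $\cE_k$ be the space of functions $\psi\in\cH_k$ with $\psi(0)=0$ and, if $k=3$, with $\nabla\psi(0)=0$. Define
$$
[\psi]_{j,k}=\big\||v|^{j-k}\nabla^j\psi\big\|_{L^2},\qquad0\le j\le k .
$$
Then
\begin{equation}\label{hardy}
[\psi]_{j,k}\le C\|\psi\|_k\qquad\hbox{for all }\psi\in\cE_k .
\end{equation}
For $j=k-1$, this is Hardy's inequality in $\rd$. For smaller $j$, apply on each ray the inequality
$\int_0^\infty g^2r^{-2l}dr\le4\int_0^\infty|g'|^2r^{2-2l}dr$, valid for $l\ge1$ when $g(0)=0$.

Conversely, let $\psi\in H^k_{loc}(\rd\setminus\{0\})$ have all its seminorms $[\psi]_{j,k}$ finite. Truncating it near $0$ and near
infinity, and then mollifying, we approximate it in these seminorms by functions of $C_c^\infty(\rd\setminus\{0\})$.
So $\psi\in\cE_k$, and $C_c^\infty(\rd\setminus\{0\})$ is dense in $\cE_k$. Writing $\Phi$ for the function $\Phi(|v|)$, we deduce from
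\eqref{symb}, \eqref{hardy} and Leibniz's formula that multiplication by $\Phi$ preserves $\cE_k$, with
\begin{equation}\label{mult}
\|\Phi\psi\|_k\le C\Lambda\|\psi\|_k .
\end{equation}

\subsection{Rewriting the collision operator}
For $c>0$, $\alpha\in(0,\pi/2)$ and $v=|v|n$, put
$$
D_c\psi(v)=\psi(cv),\qquad Z_\alpha\psi(v)=\big\la\psi\big(|v|(n\cos\alpha+e\sin\alpha)\big)\big\ra,\qquad
U_\alpha=D_{\cos\alpha}Z_\alpha .
$$
When $w=0$, formula \eqref{coll} reads
$$
v'=|v|\cos\tfrac\theta2\,\big(n\cos\tfrac\theta2+e\sin\tfrac\theta2\big),\qquad
w'=|v|\sin\tfrac\theta2\,\big(n\sin\tfrac\theta2-e\cos\tfrac\theta2\big).
$$
Thus, if $\psi(0)=0$,
\begin{equation}\label{rew}
\Delta_\theta\psi(\cdot,0)=S_\theta\psi,\qquad\hbox{where}\quad S_\theta=(U_{\theta/2}-I)+U_{(\pi-\theta)/2}.
\end{equation}

\section{Main computations}\label{comp}

We first study the operators $U_\alpha$.

\begin{lem}\label{U}
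Let $k\in\{2,3\}$, $\psi\in\cE_k$, $\alpha\in(0,\pi/2)$ and $c=\cos\alpha$.

(i) We have $U_\alpha\psi\in\cE_k$ and, for any bounded $\omega\ge0$,
$$
\int\omega(|v|)|\nabla^kU_\alpha\psi|^2dv\le c^{2k-3}\int\omega(|v|/c)|\nabla^k\psi|^2dv .
$$

(ii) If $\alpha\le\pi/4$ and $j<k$, then $[U_\alpha\psi-\psi]_{j,k}\le C\alpha\|\psi\|_k$.

(iii) If $k=3$, then $\|U_\alpha\partial_i\psi-\partial_iU_\alpha\psi\|_2\le C\alpha\|\psi\|_3$ for $i=1,2,3$.
\end{lem}

\begin{proof}
Convergence in $\cE_k$ implies locally uniform convergence, so we may assume that $\psi\in C_c^\infty(\rd\setminus\{0\})$.
Write $\psi=\sum_{\ell\ge0}\psi_\ell$, where $\psi_\ell$ is a spherical harmonic of degree $\ell$ on each sphere centered at $0$.
By the Funk--Hecke formula, $Z_\alpha\psi_\ell=z_\ell\psi_\ell$, where $z_\ell$ is the Legendre polynomial of degree $\ell$ evaluated at $\cos\alpha$.
Laplace's formula
$$
z_\ell=\frac1\pi\int_0^\pi\big(\cos\alpha+\sqrt{-1}\,\sin\alpha\cos s\big)^\ell ds
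$$
shows that
\begin{equation}\label{leg}
|z_\ell|\le1,\qquad|z_{\ell+1}-z_\ell|\le\alpha,\qquad|z_\ell-1|\le\ell\alpha .
\end{equation}

Let $Q(\psi)$ be the integral of $|\nabla^j\psi|^2$ against a nonnegative radial weight. This quadratic form is invariant under
rotations. So the components $\Omega_i$ of $v\times\nabla$ are antisymmetric for $Q$. Since
$\sum_i\Omega_i^2\psi_\ell=-\ell(\ell+1)\psi_\ell$, harmonics of different degrees are orthogonal for $Q$, and
$\sum_iQ(\Omega_i\psi)=\sum_\ell\ell(\ell+1)Q(\psi_\ell)$. By \eqref{leg},
\begin{equation}\label{Q}
Q(Z_\alpha\psi)\le Q(\psi),\qquad Q(Z_\alpha\psi-\psi)\le\alpha^2\sum_iQ(\Omega_i\psi).
\end{equation}
Point (i) follows from the first inequality and a change of variables.

For (ii), we write
$$
U_\alpha\psi-\psi=D_c(Z_\alpha\psi-\psi)-\int_c^1D_s(v\cdot\nabla\psi)\frac{ds}s .
$$
We have $[D_sg]_{j,k}=s^{k-3/2}[g]_{j,k}$ for any $g$. Both $[\Omega_i\psi]_{j,k}$ and $[v\cdot\nabla\psi]_{j,k}$ are at most
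$C([\psi]_{j,k}+[\psi]_{j+1,k})$. We conclude with \eqref{Q}, \eqref{hardy} and $1-c\le\alpha^2$.

For (iii), recall that $\partial_i\psi_\ell$ contains only harmonics of degrees $\ell-1$ and $\ell+1$. Hence
$$
Z_\alpha\partial_i\psi-\partial_iZ_\alpha\psi=\sum_\pm\sum_\ell(z_{\ell\pm1}-z_\ell)\,(\partial_i\psi_\ell)_{\ell\pm1},
$$
where the term of degree $-1$ is zero. For a fixed sign, the terms are orthogonal in $\cH_2$. The squared norm of their sum is thus at most
$\alpha^2\sum_\ell\|\partial_i\psi_\ell\|_2^2\le\alpha^2\sum_\ell\|\psi_\ell\|_3^2=\alpha^2\|\psi\|_3^2$.
It remains to note that $D_c$ is a contraction of $\cH_2$ and that
$$
U_\alpha\partial_i\psi-\partial_iU_\alpha\psi
=D_c\big(Z_\alpha\partial_i\psi-\partial_iZ_\alpha\psi+(1-c)\,\partial_iZ_\alpha\psi\big).\qedhere
$$
\end{proof}

The whole proof rests on the next proposition.

\begin{prop}\label{key}
Let $w\in\rd$. For $k=2,3$, the map $\phi\mapsto K_\phi(\cdot,w)$ is bounded on $\cH_k$. If $\phi\in\cH_3$, then
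$\nabla_1K_\phi(w,w)=0$. Moreover,
\begin{align}
(\phi,K_\phi(\cdot,w))_2&\le C\Lambda\|\phi\|_2^2&&\hbox{for }\phi\in\cH_2,\label{k1}\\
\|\nabla_2K_\phi(\cdot,w)\|_2&\le C\Lambda\|\phi\|_3&&\hbox{for }\phi\in\cH_3,\label{k2}\\
(\phi,K_\phi(\cdot,w))_3&\le C\Lambda(1+|w|^{1/2})\|\phi\|_3^2&&\hbox{for }\phi\in\cH_3.\label{k3}
\end{align}
\end{prop}

\begin{proof}
Let $\psi\in\cE_k$ be the function $\phi(w+\cdot)$ minus its Taylor polynomial of order $k-2$ at $0$.
Then $\|\psi\|_k\le\|\phi\|_k$ and, by \eqref{rew},
$$
K_\phi(w+\cdot,w)=\ith\Phi S_\theta\psi\;b(\theta)d\theta .
$$
Since $b$ is integrable, \eqref{mult} and Lemma \ref{U}-(i) show that this function lies in $\cE_k$ and depends
continuously on $\psi$. This gives the first two assertions.

We write $U=U_{\theta/2}$, $U'=U_{(\pi-\theta)/2}$ and $\zeta=U\psi-\psi$. As $\cos((\pi-\theta)/2)\le\theta/2<1$,
Lemma \ref{U}-(i) and \eqref{mult} imply that
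\begin{equation}\label{recoil}
\|\Phi U'g\|_k\le C\Lambda\theta^{1/2}\|g\|_k\qquad\hbox{for }g\in\cE_k,\ k=2,3 .
\end{equation}

\step{Step 1} We show that, for $k=2,3$,
\begin{equation}\label{s1}
(\psi,\Phi S_\theta\psi)_k\le C\Lambda\theta^{1/2}\|\psi\|_k^2 .
\end{equation}
In view of \eqref{recoil}, only $(\psi,\Phi\zeta)_k$ has to be bounded. By Leibniz's formula, \eqref{symb} and Lemma \ref{U}-(ii),
$$
\|\nabla^k(\Phi\zeta)-\Phi\nabla^k\zeta\|_{L^2}\le C\Lambda\sum_{j<k}[\zeta]_{j,k}\le C\Lambda\theta\|\psi\|_k .
$$
For the leading term, we use that $\Phi\ge0$ and then Lemma \ref{U}-(i), with $c=\cos(\theta/2)$:
\begin{align*}
\int\Phi\,\nabla^k\psi\cdot\nabla^k\zeta\,dv
&\le\frac12\int\Phi\,\big(|\nabla^kU\psi|^2-|\nabla^k\psi|^2\big)dv\\
&\le\frac12\int\big(\Phi(|v|/c)-\Phi(|v|)\big)|\nabla^k\psi|^2dv .
\end{align*}
By \eqref{symb}, $\Phi(r/c)-\Phi(r)\le C\Lambda\log(1/c)\le C\Lambda\theta^2$. This proves \eqref{s1}.
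Integrating against $b$ and using \eqref{symb}, we obtain
\begin{equation}\label{s1b}
\int\nabla^k\phi(v)\cdot\nabla_1^kK_\phi(v,w)\,dv\le C\Lambda\|\phi\|_k^2 .
\end{equation}
For $k=2$, this is \eqref{k1}.

\step{Step 2} Let $k=3$. Collisions commute with translations, so $\nabla_1K_\phi+\nabla_2K_\phi=K_{\nabla\phi}$
off the diagonal. On the diagonal, the three terms vanish. Since $\partial_i\psi\in\cE_2$, the $i$-th component of
$\nabla_2K_\phi(w+\cdot,w)$ is the integral against $b$ of
$$
\Phi S_\theta\partial_i\psi-\partial_i(\Phi S_\theta\psi)
=\Phi\,(U\partial_i\psi-\partial_iU\psi)-(\partial_i\Phi)\,\zeta+\Phi U'\partial_i\psi-\partial_i(\Phi U'\psi).
$$
We estimate the four terms in $\cE_2$. The first has norm at most $C\Lambda\theta\|\psi\|_3$, by Lemma \ref{U}-(iii) and \eqref{mult}.
The second has norm at most $C\Lambda\sum_{j\le2}[\zeta]_{j,3}\le C\Lambda\theta\|\psi\|_3$, by \eqref{symb} and Lemma \ref{U}-(ii).
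The last two have norm at most $C\Lambda\theta^{1/2}\|\psi\|_3$, by \eqref{recoil}. This proves \eqref{k2}.

\step{Step 3} By symmetry, $\nabla_1K_\phi(0,w)=\nabla_2K_\phi(w,0)-\nabla_2K_\phi(0,0)$. By \eqref{k2} and \eqref{mor},
this vector has length at most $C\Lambda|w|^{1/2}\|\phi\|_3$. Adding $\nabla\phi(0)\cdot\nabla_1K_\phi(0,w)$ to \eqref{s1b} gives \eqref{k3}.
\end{proof}

\section{Convergence to difference quotients}\label{quot}

We write $P\lesssim P'$ if, for every $\e>0$, there is a constant $C_\e$ with $P\le C_\e N^\e P'$.
Since $a\gamma<1$, we have $e^{C\Lambda}\lesssim1$ for every $C$. We also set
$$
\varrho=N^{-1/2}+\eta^{1/2-\nu}.
$$
For fixed $N$ and $\eta$, the total jump rate of the particle system is bounded. With the moment bounds below,
this justifies our uses of Dynkin's formula.

\subsection{Moments and truncation error}

\begin{lem}\label{mom}
For $p\in[1,2)$ and $l\ge0$,
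$$
\E\Big[\frac1{N^2}\sum_{i,j}|X^i_t|^p\big(1+|V^i_t|+|V^j_t|\big)^l\Big]\lesssim1 .
$$
\end{lem}

\begin{proof}
In a collision, $x'-x=y-y'=(A-I)(x-y)/2$ and $|v'-v|=|w'-w|\le\theta|u|$. Thus, for $l\ge1$,
\begin{align*}
|x'|^p+|y'|^p-|x|^p-|y|^p&\le C\big(|A-I|+|A-I|^p\big)(|x|^p+|y|^p),\\
|v'|^l+|w'|^l-|v|^l-|w|^l&\le C_l\,\theta\,(|v|^l+|w|^l).
\end{align*}
We integrate against $\Phi b$, using \eqref{symb} and Definition \ref{adm}-(ii). Gr\"onwall's lemma, applied first to the system
stopped after finitely many jumps, and Fatou's lemma give
$$
\E\Big[\frac1N\sum_i|X^i_t|^p\Big]\le Ce^{C_p\Lambda},\qquad
\E\Big[\frac1N\sum_i|V^i_t|^l\Big]\le C_le^{C_l\Lambda}.
$$
These bounds hold for all $p<2$ and all $l$, so H\"older's inequality completes the proof.
\end{proof}

\begin{lem}\label{trunc}
For $k\in\{2,3\}$, $\phi\in\cH_k$ and $|h|\le1$,
$$
f^h_t(\phi)=f^h_0(\phi)+\int_0^t\Big(\frac12\iint K_\phi(v,w)f^h_s(dv)f^h_s(dw)+R^h_s(\phi)\Big)ds,
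$$
where $\|R^h_s\|_{-k}\le C(N^{-3}+\eta^{k-3/2-\nu})$.
\end{lem}

\begin{proof}
By \eqref{del}, \eqref{h4} and $\int\theta^{1/2}\beta<\infty$, the right-hand side of \eqref{be} is a continuous linear form on $\cH_k$,
uniformly in time. The equation holds for test functions in $C_c^\infty$ and for affine ones, hence for all $\phi\in\cH_k$ by density.
The remainder $R^h_s$ is the collision term with kernel
$$
|u|^\gamma\beta-\Phi(|u|)b=\big(|u|^\gamma-\Phi(|u|)\big)\beta+\Phi(|u|)(\beta-b).
$$
The first part vanishes for $|u|\le M$. By \eqref{del} and \eqref{h4}, it contributes at most $C\exp(-(M/2)^q/2)$.
This is at most $CN^{-3}$ because $aq>1$. The second part vanishes under \eqref{h1}. Under \eqref{h2}, it contributes at most
$C\int_0^\eta\theta^{k-3/2}\theta^{-1-\nu}d\theta$.
\end{proof}

\subsection{Estimate of the empirical measure}

\begin{prop}\label{emp}
We have $\E\|\mu_t-f_t\|_{-2}^2\lesssim\varrho^2$ and $\|f^h_t-f_t\|_{-2}\lesssim\varrho+|h|^{1/2}$.
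Furthermore, with $\bar X_t=N^{-1}\sum_i|X^i_t|$,
\begin{equation}\label{prod}
\E\big[\bar X_t\,\|\mu_t-f_t\|_{-2}\big]\lesssim\varrho .
\end{equation}
\end{prop}

\begin{proof}
\step{Step 1} The drift of $\mu_t(\phi)$ is $\frac12\iint K_\phi\,d\mu_td\mu_t$. By Lemma \ref{trunc} and the symmetry of $K_\phi$,
the drift of $\rho_t=\mu_t-f_t$ is the linear form
$$
\phi\mapsto\frac12\int\rho_t\big(K_\phi(\cdot,w)\big)(\mu_t+f_t)(dw)-R^0_t(\phi).
$$
Take for $\phi$ the element of $\cH_2$ that represents $\rho_t$. Then $\rho_t(K_\phi(\cdot,w))=(\phi,K_\phi(\cdot,w))_2$.
By \eqref{k1}, the scalar product of $\rho_t$ with its drift is at most $C\Lambda\|\rho_t\|_{-2}^2+C\varrho^2$.

By \eqref{mor}, a collision makes $\mu_t$ jump by an element of squared norm at most $C\theta|u|/N^2$. There are fewer than $N^2$
pairs, each colliding at rate at most $C\Lambda N^{-1}b(\theta)d\theta$, and the energy is conserved. Consequently,
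$$
\E\|\rho_t\|_{-2}^2\le\E\|\rho_0\|_{-2}^2+C\Lambda\int_0^t\big(\E\|\rho_s\|_{-2}^2+\varrho^2+N^{-1}\big)ds .
$$
Now $\rho_0$ is the average of $N$ independent copies of a centered square-integrable element of $\cH_2^*$.
So $\E\|\rho_0\|_{-2}^2\le C/N$, and Gr\"onwall's lemma gives the first bound.

\step{Step 2} The same computation, without jumps, applies to $f^h_t-f_t$. By \eqref{mor} and \eqref{h3},
$\|f^h_0-f_0\|_{-2}\le C\,\E|V^h-V|^{1/2}\le C|h|^{1/2}$. The second bound follows.

\step{Step 3} By \eqref{mor} and the conservation of energy, $\|\rho_t\|_{-2}\le C(1+N^{-1}\sum_i|V^i_0|^2)$.
So every moment of $\|\rho_t\|_{-2}$ is bounded. Given $\lambda\in(0,1)$, choose $p<2$ and $l<\infty$ with
$\lambda/2+1/p+1/l=1$. By H\"older's inequality and Lemma \ref{mom},
$$
\E\big[\bar X_t\|\rho_t\|_{-2}\big]\le\big(\E\|\rho_t\|_{-2}^2\big)^{\lambda/2}\big(\E\bar X_t^p\big)^{1/p}
\big(\E\|\rho_t\|_{-2}^{(1-\lambda)l}\big)^{1/l}\lesssim\varrho^\lambda\le N^{(1-\lambda)/2}\varrho .
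$$
Since $\lambda$ may be arbitrarily close to $1$, this is \eqref{prod}.
\end{proof}

\subsection{Estimate of the tangent vectors}

\begin{prop}\label{dq}
Let $F^h_t=(f^h_t-f_t)/h$. For $N^{-2}\le|h|\le1$,
\begin{equation}\label{dq1}
\E\|\dot\mu_t-F^h_t\|_{-3}\lesssim\varrho+|h|^{1/2}+\eta^{3/2-\nu}/|h| .
\end{equation}
\end{prop}

\begin{proof}
Denote by $\kappa$ the right-hand side of \eqref{dq1}. Put $\Theta_t=\dot\mu_t-F^h_t$ and $g_t=(f_t+f^h_t)/2$.

\step{Step 1} We first study the drift. By \eqref{dK}, the drift of $\dot\mu_t(\phi)$ is
$$
\frac1{N^2}\sum_{i,j}X^i_t\cdot\nabla_1K_\phi(V^i_t,V^j_t)=\int\dot\mu_t\big(K_\phi(\cdot,w)\big)\mu_t(dw).
$$
The terms with $V^i_t=V^j_t$ could be included because $\nabla_1K_\phi$ vanishes on the diagonal.
By Lemma \ref{trunc}, the time derivative of $F^h_t(\phi)$ is
$\int F^h_t(K_\phi(\cdot,w))g_t(dw)+(R^h_t-R^0_t)(\phi)/h$. The drift $B_t$ of $\Theta_t$ is therefore given by
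\begin{align*}
B_t(\phi)={}&\int\Theta_t\big(K_\phi(\cdot,w)\big)g_t(dw)\\
&+\frac1N\sum_iX^i_t\cdot(\mu_t-g_t)\big(\nabla_2K_\phi(\cdot,V^i_t)\big)-\frac{(R^h_t-R^0_t)(\phi)}h .
\end{align*}
Take for $\phi$ the element of $\cH_3$ that represents $\Theta_t$. We bound the first term by \eqref{k3} and \eqref{h4},
the second by \eqref{k2} and the third by Lemma \ref{trunc}. This gives
\begin{equation}\label{drift}
(\Theta_t,B_t)_{-3}\le C\Lambda\|\Theta_t\|_{-3}^2+\Gamma_t\|\Theta_t\|_{-3},
\end{equation}
where
$$
\Gamma_t=C\Lambda\bar X_t\|\mu_t-g_t\|_{-2}+C(N^{-3}+\eta^{3/2-\nu})/|h| .
$$
By Proposition \ref{emp}, Lemma \ref{mom} and $|h|\ge N^{-2}$, we have $\E\Gamma_t\lesssim\kappa$.

\step{Step 2} We next study the jumps. Since $x'-x=y-y'$, the jump $J$ of $\dot\mu_t$ in a collision satisfies
\begin{align*}
NJ(\phi)={}&x\cdot\big(\nabla\phi(v')-\nabla\phi(v)\big)+y\cdot\big(\nabla\phi(w')-\nabla\phi(w)\big)\\
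&+(x'-x)\cdot\big(\nabla\phi(v')-\nabla\phi(w')\big).
\end{align*}
Hence, by \eqref{mor},
$$
\|J\|_{-3}\le CN^{-1}|u|^{1/2}(|x|+|y|)\big(\theta^{1/2}+|A-I|\big).
$$
Let $p\in(1,2)$, and let $J_{ij}$ be the jump that the pair $(i,j)$ would produce at time $t$.
By \eqref{symb}, Definition \ref{adm}-(ii) and Lemma \ref{mom},
\begin{equation}\label{jumps}
\E\Big[\frac1N\sum_{i<j}\Phi(|V^i_t-V^j_t|)\ith\big\la\|J_{ij}\|_{-3}^p\big\ra\,b\,d\theta\Big]\lesssim N^{1-p}.
\end{equation}

\step{Step 3} We turn to the initial condition. The linear form $\dot\mu_0$ is the average of $N$ independent copies of
$\phi\mapsto X\cdot\nabla\phi(V)$. The norm of this form is at most $C|X|(1+|V|^{1/2})$, which is square-integrable.
So $\E\|\dot\mu_0-\E\dot\mu_0\|_{-3}\le CN^{-1/2}$. Next, by \eqref{mor},
\begin{multline*}
|\phi(V^h)-\phi(V)-hX\cdot\nabla\phi(V)|\\
\le C\|\phi\|_3\big(|V^h-V|^{3/2}+(1+|V|^{1/2})\,|V^h-V-hX|\big).
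\end{multline*}
With \eqref{h3}, this yields $\|F^h_0-\E\dot\mu_0\|_{-3}\le C|h|^{1/2}$. Thus $\E\|\Theta_0\|_{-3}\le C\kappa$.

\step{Final step} The jumps need not be square-integrable, so we work with the function
$\Psi(\Theta)=(\|\Theta\|_{-3}^2+1/N)^{1/2}$. Its gradient has norm at most $1$ and its Hessian has norm at most $N^{1/2}$. Hence
\begin{align*}
\Psi(\Theta+J)-\Psi(\Theta)-\frac{(\Theta,J)_{-3}}{\Psi(\Theta)}
&\le2\min\big(\|J\|_{-3},N^{1/2}\|J\|_{-3}^2\big)\\
&\le2N^{(p-1)/2}\|J\|_{-3}^p .
\end{align*}
Dynkin's formula, \eqref{drift}, \eqref{jumps} and Step 3 show that, for every $\e>0$,
$$
\E\Psi(\Theta_t)\le C_{\e,p}N^\e\big(\kappa+N^{(1-p)/2}\big)+C\Lambda\int_0^t\E\Psi(\Theta_s)\,ds .
$$
We apply Gr\"onwall's lemma. Since $N^{(1-p)/2}\le N^{(2-p)/2}\kappa$ and $p$ may be arbitrarily close to $2$, we get
$\E\Psi(\Theta_t)\lesssim\kappa$.
\end{proof}

\section{Passage to the derivative}\label{final}

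\begin{proof}[Proof of Theorem \ref{main}-(i)]
\step{Step 1} We prove that $\dot f_t$ exists. Let $N\ge3$, and let $|h|$ and $|h'|$ belong to $[N^{-2},N^{-1}]$.
Apply Proposition \ref{dq} to $h$ and to $h'$, with the same particle system, the rule \eqref{rule} and $\eta$ as small as we like.
The quotients are deterministic and do not depend on $\eta$. So, for $\e\in(0,1/2)$,
$$
\|F^h_t-F^{h'}_t\|_{-3}\le C_\e N^{-1/2+\e}.
$$
The intervals $[(2^jN)^{-2},(2^jN)^{-1}]$, $j\ge0$, cover $(0,1/N]$, and consecutive ones overlap.
Summing a geometric series, we extend the last bound to all $0<|h|,|h'|\le1/N$. Thus $F^h_t$ has a limit $\dot f_t$ as $h\to0$.
The choice $N=\lfloor1/|h|\rfloor$ gives
\begin{equation}\label{cauchy}
\|F^h_t-\dot f_t\|_{-3}\le C_\e|h|^{1/2-\e}\qquad\hbox{for }0<|h|\le1/3 .
\end{equation}

\step{Step 2} Let now $N$, $\eta$ and the admissible rule be arbitrary. We choose $h=(\eta\vee N^{-1})/3$, which lies in $[N^{-2},1/3]$.
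Then $h^{1/2}\le\varrho$ and $\eta^{3/2-\nu}/h\le3\varrho$. By \eqref{dq1} and \eqref{cauchy},
$\E\|\dot\mu_t-\dot f_t\|_{-3}\lesssim\varrho$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-(ii)]
Let $l_0\ge0$ be such that $|\nabla^j\phi(v)|\le C(1+|v|)^{l_0}$ for $j\le3$. Fix $\delta>0$ and put $L=N^\delta$.
Let $\vartheta\in C_c^\infty(\rd)$ equal $1$ on the unit ball, and set $\phi_L(v)=\phi(v)\vartheta(v/L)$.
Then $\|\phi_L\|_3\le CL^{l_0+2}$.

Let $N^{-2}\le|h|\le1$. By \eqref{h4},
$$
|F^h_t(\phi-\phi_L)|\le CN^2e^{-L^q/2}\le C_\delta N^{-1}.
$$
By Lemma \ref{mom} with $p=1$ and $l=l_0+1/\delta$,
$$
\E|\dot\mu_t(\phi-\phi_L)|\le C\,\E\Big[\frac1N\sum_i|X^i_t|(1+|V^i_t|)^{l_0}{\bf 1}_{\{|V^i_t|\ge L\}}\Big]
\lesssim L^{-1/\delta}=N^{-1}.
$$
We bound $(\dot\mu_t-F^h_t)(\phi_L)$ by Proposition \ref{dq}, at the cost of a factor $CN^{\delta(l_0+2)}$.
Since $\delta$ is arbitrary, we obtain
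$$
\E|\dot\mu_t(\phi)-F^h_t(\phi)|\lesssim\varrho+|h|^{1/2}+\eta^{3/2-\nu}/|h| ,
$$
with constants that depend on $\phi$. This is \eqref{dq1} with the norm replaced by the absolute value of the evaluation at $\phi$.
Steps 1 and 2 of the previous proof used nothing else, so they give the differentiability and the error bound.
\end{proof}

\end{document}
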